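\documentclass[11pt, reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bdv}{\overline{\operatorname{div}}}
\newcommand{\vol}{\operatorname{vol}}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\title[Variations of quasi-local energy]{Variations of quasi-local energy with\\ de Sitter/anti-de Sitter reference\\ through a rotation field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short proof of a theorem of Chen, Wang and Yau on the quasi-local energy with de Sitter or anti-de Sitter reference: a convex surface in a static slice is a critical point of its own energy, the second variation is non-negative, and its null directions come from static potentials. We attach an $\R^3$-valued rotation field to a family of isometric embeddings. Stokes' theorem, applied to this field, gives the first variation and removes the spatial part of the second variation. One divergence identity turns the remaining part into a sum of squares.
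\end{abstract}
\maketitle

\section{Introduction}
In \cite{CWY}, Chen, Wang and Yau extended the quasi-local energy of \cite{WY} from the Minkowski reference to the de Sitter (dS) and anti-de Sitter (AdS) references. The energy compares a physical surface with an isometric copy in the reference spacetime. A surface that already lies in the reference spacetime has zero energy relative to itself, and the question is whether another isometric copy can lower this value. Their main variational theorem \cite[Theorem 6.2]{CWY} says that, to second order, this cannot happen for a convex surface in a static slice. It also determines when the second variation vanishes. The purpose of this article is to give a simpler proof.

We first describe the result. Write the reference metric as $-\Omega^2dt^2+g$, where $g$ has constant curvature $\kappa=\pm1$. Let $X(s)$ be isometric embeddings of a fixed surface $\Sigma$ such that $X(0)$ bounds a convex domain $M$ in a static slice, and let $E(s)$ be the energy of this initial surface with respect to $X(s)$. Let $f$ be the initial velocity of the time coordinate. Extend $f$ to a solution $\bar f$ of $\bdv(\Omega^2\bar\nabla\bar f)=0$ on $M$, and set $S=\bar\nabla^2(\Omega\bar f)+\kappa\Omega\bar f g$. We prove that $E'(0)=0$ and
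\begin{equation}\label{main}
8\pi E''(0)=\int_M\Omega|S|^2\,dM+\int_\Sigma\frac{\Omega}{H}\,S(e_3,e_3)^2\,d\Sigma ,
\end{equation}
where $e_3$ is the outward normal and $H$ is the mean curvature. Both the inequality and its equality case can be read from this formula.

The proof in \cite{CWY} has four stages. The first variation is found by projecting to the static slice, comparing the geometries of the two surfaces, and varying the weighted total mean curvature of the projection. The infinitesimal rigidity of convex surfaces \cite{Pogorelov} is then quoted, and the family is corrected by ambient isometries. Next, the variation of the normal frame is computed. Finally, the sign is obtained from the weighted Reilly formula of Qiu and Xia \cite{QX}. The later article of Chen, Wang, Wang and Yau \cite{CWWY} follows the same plan for more general static references. There rigidity is a hypothesis, and the Reilly formula is derived by a Bochner computation following \cite{LX}.

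Our argument uses the constant curvature of the reference to bypass the comparison with the projection, the correcting isometries and the Reilly formula, and it quotes no rigidity theorem. We differentiate the moving frame of the surface in $\R^5$ and collect the result in one map $b:\Sigma\to\R^3$. The first variation is then the statement that an exact two-form integrates to zero. The same map $b$ shows that bending within the slice contributes nothing to $E''(0)$. What is left is the flux of a single vector field on $M$. Beyond the structure equations and Stokes' theorem, we need only the unique solvability of the Dirichlet problem for $\bdv(\Omega^2\bar\nabla\,\cdot\,)$.

Several ideas are borrowed. The map $b$ is a spacetime version of Darboux's rotation field. Alexandrov \cite{Alexandrov} applied Stokes' theorem to that field to show that the total mean curvature in $\R^3$ is stationary under bending (see also \cite{AR}), and Proposition \ref{conservation} extends his argument to codimension two with a Killing field. Lemma \ref{bending} adapts Blaschke's proof of the rigidity of ovaloids \cite{Blaschke}, as explained in \cite{Izmestiev}. The passage to space forms by central projection is classical, see \cite{Pogorelov, LiWang}, and a rotation vector for surfaces in hyperbolic space appears in \cite{LinWang}. The use of a harmonic extension and Reilly's method \cite{Reilly} for the second variation goes back to Miao, Tam and Xie \cite{MTX}, with a weighted version in \cite{KM}. The Dirichlet problem, the vector field $Y$ and the sum of squares in Lemma \ref{squares} all occur in \cite{CWWY}; only their derivation is shortened here. The results of \cite{CWY} on spherically symmetric data and on total conserved quantities are separate, and we do not treat them.

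The rest of the article is arranged as follows. Section 2 fixes the model of the reference spacetime and lists the structure equations. Section 3 introduces the rotation field and proves a conservation law. Section 4 recalls the energy and finds its first variation. Section 5 proves \eqref{main}.

\section{Surfaces in the reference spacetime}
Let $\kappa=1$ for dS and $\kappa=-1$ for AdS. Give $\R^5=\{(y,u,v):y\in\R^3\}$ the metric $|dy|^2+\kappa\,du^2-dv^2$. The reference spacetime is the quadric $|y|^2+\kappa u^2-v^2=\kappa$, or its cover. Its static chart $(t,y)$ is given by
\[
\Omega=\sqrt{1-\kappa|y|^2}>0,\qquad
(u,v)=\begin{cases}\Omega(\cosh t,\sinh t),&\kappa=1,\\ \Omega(\cos t,\sin t),&\kappa=-1.\end{cases}
\]
In this chart the metric is $-\Omega^2dt^2+g$ with $g=|dy|^2+\kappa\,d\Omega^2$. We write $\bar\nabla$, $\bar\Delta$ and $\bdv$ for the operators of $g$, and recall that $Ric_g=2\kappa g$ and $\bar\nabla^2\Omega=-\kappa\Omega g$. Since $\det g=\Omega^{-2}$, the spacetime volume form is $\vol=dt\wedge dy^1\wedge dy^2\wedge dy^3$.

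On the static slice $t=0$, the central projection $x=y/\Omega$ is a diffeomorphism onto $\R^3$ or the open unit ball, and it takes geodesics to straight lines. From $y\cdot dy=-\kappa\Omega\,d\Omega$ we get
\begin{equation}\label{dual}
g(\xi,\eta)=\Omega\,dx(\xi)\cdot dy(\eta).
\end{equation}

Let $(\Sigma,\sigma)$ be a closed connected surface, with operators $\nabla$, $\Delta$ and $\dv$. Let $X$ be an isometric embedding of it into the static chart, regarded as a map to $\R^5$, and let $\tau=t\circ X$. As in \cite{CWY}, the mean curvature vector is assumed to be spacelike. Write it as $-He_3$ with $H>0$ and $|e_3|=1$, and let $e_4$ be the future unit normal orthogonal to $e_3$. Choose a local orthonormal tangent frame $e_1,e_2$ with $\vol(e_4,e_1,e_2,e_3)=1$; this orients $\Sigma$. Together with $e_0=X$, these vectors form an orthonormal frame of $\R^5$, with signs $(\epsilon_0,\dots,\epsilon_4)=(\kappa,1,1,1,-1)$. We denote the components of $e_i$ by $(y_i,u_i,v_i)$. The indices $a,c$ run over $1,2$ and are summed when repeated.

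Put $\omega_{ij}=\langle de_i,e_j\rangle=-\omega_{ji}$, so that $de_i=\sum_j\epsilon_j\omega_{ij}e_j$. The two second fundamental forms and the normal connection form are
\[
h_{ac}=\omega_{3c}(e_a),\qquad \ell_{ac}=\omega_{4c}(e_a),\qquad \alpha=\omega_{34}.
\]
Thus $\tr h=H$ and $\tr\ell=0$, and $(H,\alpha)$ is the pair called $(|H_0|,\alpha_{H_0})$ in \cite{CWY}. With $K_\sigma$ the Gauss curvature, the structure equations read
\begin{gather}
\nabla^2X+\kappa\sigma X=-h\,e_3+\ell\,e_4,\qquad de_3(e_a)=h_{ac}e_c-\alpha_ae_4,\label{structure}\\
K_\sigma=\kappa+\det h-\det\ell,\qquad \nabla_1h_{2c}-\nabla_2h_{1c}=\alpha_2\ell_{1c}-\alpha_1\ell_{2c}.\label{GC}
\end{gather}

Decompose the Killing field $T=\frac{\partial}{\partial t}$ along the surface as $T=Z+Pe_3+Ne_4$. Here $N>0$, and the tangential part is $Z=-\Omega^2\nabla\tau$. Set
\[
A=\sqrt{N^2-P^2}=\sqrt{\Omega^2+|Z|^2},\qquad B=\dv Z .
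\]
The tangential trace of the Killing equation is $B+HP=0$. Therefore
\begin{equation}\label{lapse}
N=\sqrt{A^2+B^2/H^2}.
\end{equation}
Finally, let $[\,\cdot\,,\cdot\,,\cdot\,]$ be the determinant on $\R^3$. For $1\le i,j,k\le 4$ we have $[y_i,y_j,y_k]=\vol(T,e_i,e_j,e_k)$, and so
\begin{equation}\label{minors}
[y_1,y_2,y_3]=N,\qquad [y_2,y_3,y_4]=-Z_1,\qquad [y_1,y_3,y_4]=Z_2 .
\end{equation}

\section{The rotation field and a conservation law}
From now on $X(s)$ is a smooth family of isometric embeddings of $(\Sigma,\sigma)$ as above, and a prime denotes $\frac{\partial}{\partial s}$. We take $e_1,e_2$ to be the images under $dX(s)$ of a local frame on $\Sigma$ that does not depend on $s$. The \emph{rotation field} of the family is
\[
b=\frac12\sum_{i=0}^4\epsilon_i\,y_i\times y_i'.
\]
The terms $i=1,2$ form a trace, so $b$ is a globally defined map from $\Sigma$ to $\R^3$. We write $b_a=db(e_a)$.

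\begin{lemma}\label{rotation}
The derivative of the rotation field is
\begin{equation}\label{db}
b_a=h'_{ac}\,y_3\times y_c-\ell'_{ac}\,y_4\times y_c-\alpha'_a\,y_3\times y_4 .
\end{equation}
\end{lemma}
\begin{proof}
Substituting $dy_i=\sum_j\epsilon_j\omega_{ij}y_j$, we find
\[
2\,db=\sum_{i,j}\epsilon_i\epsilon_j\left(\omega_{ij}\,y_j\times y_i'+\omega_{ij}\,y_i\times y_j'+\omega_{ij}'\,y_i\times y_j\right).
\]
The first two sums cancel because $\omega_{ij}$ is skew. The forms $\omega_{01}$, $\omega_{02}$ and $\omega_{12}$ are the coframe and the connection form of $\sigma$, and $\omega_{03}=\omega_{04}=0$. None of them depends on $s$. The remaining terms are those in \eqref{db}.
\end{proof}

\begin{proposition}\label{conservation}
For every $s$,
\[
\int_\Sigma\left[NH'+\alpha'(Z)\right]d\Sigma=0 .
\]
\end{proposition}
\begin{proof}
The integrand is the exterior derivative of the one-form $b\cdot dy$. Indeed, by \eqref{db},
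\[
b_1\cdot y_2-b_2\cdot y_1=(\tr h')[y_1,y_2,y_3]-(\tr\ell')[y_1,y_2,y_4]-\alpha_1'[y_2,y_3,y_4]+\alpha_2'[y_1,y_3,y_4].
\]
Since $\tr h'=H'$ and $\tr\ell'=0$, this equals $NH'+\alpha'(Z)$ by \eqref{minors}.
\end{proof}

\section{The quasi-local energy and its first variation}
A surface in a physical spacetime enters the energy through its metric $\sigma$, the norm $H_*>0$ of its mean curvature vector, and its normal connection form $\alpha_*$ in the mean curvature gauge. The following is \cite[Definition 4.2]{CWY} for the observer $T$.

\begin{definition}\label{energy}
Let $\Phi(A,B,H)=\sqrt{A^2H^2+B^2}-B\sinh^{-1}\frac{B}{AH}$. The quasi-local energy of the data $(\sigma,H_*,\alpha_*)$ with respect to an isometric embedding $X$ is
\[
\frac1{8\pi}\int_\Sigma\left[\Phi(A,B,H)+\alpha(Z)\right]d\Sigma-\frac1{8\pi}\int_\Sigma\left[\Phi(A,B,H_*)+\alpha_*(Z)\right]d\Sigma,
\]
where $A,B,Z,H,\alpha$ are the quantities of $X$ defined in Section 2.
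\end{definition}

Let $E(s)$ be the energy of the surface $X(0)$ with respect to $X(s)$; that is, take $H_*=H(0)$ and $\alpha_*=\alpha(0)$. It is convenient to separate the two ways in which the embedding enters. Define
\[
G(r,s)=\int_\Sigma\left[\Phi\big(A(r),B(r),H(s)\big)+\alpha(s)\big(Z(r)\big)\right]d\Sigma ,
\]
so that $8\pi E(s)=G(s,s)-G(s,0)$. Since $\partial_H\Phi=\sqrt{A^2+B^2/H^2}$,
\begin{equation}\label{Gs}
G_s(r,s)=\int_\Sigma\left[\sqrt{A(r)^2+B(r)^2/H(s)^2}\;H'(s)+\alpha'(s)\big(Z(r)\big)\right]d\Sigma .
\end{equation}

\begin{theorem}\label{critical}
For any family of isometric embeddings, $E'(0)=0$ and $8\pi E''(0)=G_{rs}(0,0)$.
\end{theorem}
\begin{proof}
By \eqref{Gs}, \eqref{lapse} and Proposition \ref{conservation}, $G_s(s,s)=0$ for every $s$. Hence
\[
8\pi E'(s)=G_r(s,s)-G_r(s,0).
\]
This vanishes at $s=0$, and its derivative there is $G_{rs}(0,0)$.
\end{proof}

The first assertion is \cite[Theorem 5.2]{CWY}. The next two remarks complete the comparison with that article and are not used later.

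\begin{remark}\rm
The first variation for arbitrary data \cite[Theorem 5.4]{CWY} also follows. As $G_s(s,s)=0$, only $A$, $B$ and $Z$ need to be varied in Definition \ref{energy}. Put
\[
\rho=\frac{\sqrt{A^2H^2+B^2}-\sqrt{A^2H_*^2+B^2}}{A^2},\qquad
\chi=\sinh^{-1}\frac{B}{AH_*}-\sinh^{-1}\frac{B}{AH}=\sinh^{-1}\frac{\rho B}{HH_*},
\]
and $j=-\rho Z+d\chi-\alpha+\alpha_*$. Using $AA'=\Omega\Omega'+\langle Z,Z'\rangle$ and $B'=\dv Z'$, we find that $8\pi$ times the first variation is
\[
\int_\Sigma\left[\rho AA'+\chi B'+(\alpha-\alpha_*)(Z')\right]d\Sigma
=\int_\Sigma\left[\Omega\Omega'\big(\rho+2j(\nabla\tau)\big)-\tau'\dv(\Omega^2j)\right]d\Sigma .
\]
\end{remark}

\begin{remark}\rm
In \cite{CWY} the first integral of Definition \ref{energy} is also written as $\int\Omega\widehat H\,d\widehat\Sigma$, where $\widehat\Sigma$ is the projection to the slice and $\widehat H$ is its mean curvature. To see that the two agree, let $\sinh\theta=P/A=-B/(AH)$. The cylinder $\R\times\widehat\Sigma$ has unit normal $n=\cosh\theta\,e_3+\sinh\theta\,e_4$, and $m=(T-Z)/A$ is tangent to it. Its second fundamental form $\Pi$ satisfies $\Pi(T,\cdot)=\lambda\langle T,\cdot\rangle$ with $\lambda=n(\log\Omega)$. Computing $\tr\Pi$ and $\Pi(T,m)$ in two ways gives
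\[
\widehat H+\lambda=H\cosh\theta-\Pi(m,m),\qquad -\lambda A=A\,\Pi(m,m)+\alpha(Z)-Z(\theta).
\]
Hence $A\widehat H=NH+\alpha(Z)-Z(\theta)$. Now integrate and use $\Omega\,d\widehat\Sigma=A\,d\Sigma$.
\end{remark}

\section{Second variation at a convex surface}
In this section $X(0)$ is the boundary of a compact convex domain $M$ in a static slice. After a time translation, the slice is $t=0$. All quantities and their $s$-derivatives are evaluated at $s=0$. Then $e_3$ is the outward normal of $M$ and $e_4=\frac{\partial}{\partial v}$, so
\begin{equation}\label{initial}
\ell=0,\quad \alpha=0,\quad y_4=0,\quad u_4=v=v_3=0,\quad v_4=1,\quad Z=0,\quad A=N=\Omega .
\end{equation}
We have $h\ge0$ and $H>0$; the form $h$ is allowed to be degenerate. Setting $f=\tau'$, we also have $u'=\Omega'$ and $v'=\Omega f$.

The second variation will be the sum of two terms. The first lemma shows that one of them is zero.

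\begin{lemma}\label{bending}
$\displaystyle\int_\Sigma\Omega'H'\,d\Sigma=0$.
\end{lemma}
\begin{proof}
Let $k=h'$, and let $k^*=(\tr k)\sigma-k$ be its cofactor tensor. Because $\ell$ and $\alpha$ vanish at $s=0$, the derivatives of the equations \eqref{GC} are
\begin{equation}\label{linear}
\langle k^*,h\rangle=0,\qquad \dv k^*=0 .
\end{equation}
As $h\ge0$ and $h\ne0$, the first equation shows that $k^*$ is nowhere definite. Thus $\det k\le0$.

Write $x_i=dx(e_i)$. By \eqref{dual}, the vectors $\Omega x_1,\Omega x_2,\Omega x_3$ form the basis dual to $y_1,y_2,y_3$. Since $[y_1,y_2,y_3]=\Omega$, it follows that $y_2\times y_3=\Omega^2x_1$ and $y_3\times y_1=\Omega^2x_2$. As $y_4=0$, formula \eqref{db} becomes $b_a=\Omega^2(k_{a1}x_2-k_{a2}x_1)$. Therefore
\[
x_1\times b_2=x_2\times b_1,\qquad b_1\times b_2=\Omega^4(\det k)\,x_1\times x_2 .
\]
Fix an interior point $p$ of the Euclidean convex body $x(M)$. The exterior derivative of the one-form $[x-p,b,db]$, evaluated on $(e_1,e_2)$, is
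\[
2[x-p,b_1,b_2]-b\cdot(x_1\times b_2-x_2\times b_1)=2\Omega^4(\det k)\,[x-p,x_1,x_2].
\]
Its integral is zero. The factor $[x-p,x_1,x_2]$ never vanishes, since no tangent plane of the boundary of $x(M)$ contains $p$. Together with $\det k\le0$, this forces $\det k\equiv0$.

If $h>0$ everywhere, we are done: $k^*$ is semidefinite and orthogonal to $h$, so $k=0$ and $H'=0$. In general, differentiate the $u$-component of the first equation in \eqref{structure}. By \eqref{initial}, this gives
\[
\nabla^2\Omega'+\kappa\Omega'\sigma=-u_3'\,h-u_3\,k .
\]
Pair this with $k^*$ and integrate. Since $\tr k^*=H'$ and $\langle k^*,k\rangle=2\det k$, equations \eqref{linear} yield
\[
\kappa\int_\Sigma\Omega'H'\,d\Sigma=-2\int_\Sigma u_3\det k\,d\Sigma=0 .\qedhere
\]
\end{proof}

The second lemma evaluates the other term. Let $\bar f$ be the unique smooth solution of the Dirichlet problem
\begin{equation}\label{dirichlet}
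\bdv(\Omega^2\bar\nabla\bar f)=0\ \text{ in }M,\qquad \bar f=f\ \text{ on }\Sigma,
\end{equation}
and set $F=\Omega\bar f$ and $S=\bar\nabla^2F+\kappa Fg$.

\begin{lemma}\label{squares}
With $S_{33}=S(e_3,e_3)$,
\[
-\int_\Sigma\alpha'(\Omega^2\nabla f)\,d\Sigma=\int_M\Omega|S|^2\,dM+\int_\Sigma\frac{\Omega}{H}\,S_{33}^2\,d\Sigma .
\]
\end{lemma}
\begin{proof}
The $v$-components of \eqref{structure} give $\Delta v+2\kappa v=-Hv_3$ and $dv_3=h(\nabla v,\cdot)-v_4\alpha$. Differentiate in $s$ and put $w=v_3'$. Since $v'=F$ on $\Sigma$, \eqref{initial} gives
\begin{equation}\label{w}
\Delta F+2\kappa F=-Hw,\qquad \alpha'=h(\nabla F,\cdot)-dw .
\end{equation}

On $M$, let $Y=\Omega^2\bar\nabla\bar f=\Omega\bar\nabla F-F\bar\nabla\Omega$. Because $\bar\nabla^2\Omega=-\kappa\Omega g$, the symmetric part of $\bar\nabla Y$ is $\Omega S$. In particular, \eqref{dirichlet} says that $\tr S=0$. The Ricci identity gives $\bdv S=d(\bar\Delta F+3\kappa F)=d\tr S=0$. Hence
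\begin{equation}\label{divergence}
\bdv\big(S(Y,\cdot)\big)=\Omega|S|^2 .
\end{equation}

On $\Sigma$, write $Y=Y^\top+Y_3e_3$, where $Y^\top=\Omega^2\nabla f$, and put $\psi=e_3(F)-w$. By \eqref{w},
\begin{align*}
S(e_a,e_3)&=e_a\big(e_3(F)\big)-h(\nabla F,e_a)=e_a(\psi)-\alpha_a',\\
-S_{33}=\tr_\Sigma S&=\Delta F+He_3(F)+2\kappa F=H\psi .
\end{align*}
The tangential trace of $\bar\nabla Y$ is $\dv Y^\top+HY_3=\Omega\tr_\Sigma S=\Omega H\psi$. Integrating \eqref{divergence}, and then integrating by parts on $\Sigma$, we obtain
\begin{align*}
\int_M\Omega|S|^2\,dM&=\int_\Sigma\left[(d\psi-\alpha')(Y^\top)-H\psi Y_3\right]d\Sigma\\
&=-\int_\Sigma\alpha'(Y^\top)\,d\Sigma-\int_\Sigma\Omega H\psi^2\,d\Sigma .
\end{align*}
As $H\psi^2=S_{33}^2/H$, this is the stated identity.
\end{proof}

We can now prove \cite[Theorem 6.2]{CWY}.

\begin{theorem}\label{minimum}
Let $X(s)$ be a smooth family of isometric embeddings of $(\Sigma,\sigma)$ into the dS or AdS spacetime, with time functions $\tau(s)$. Assume that $X(0)$ bounds a compact convex domain $M$ in a static slice, and let $E(s)$ be the quasi-local energy of the surface $X(0)$ with respect to $(X(s),\frac{\partial}{\partial t})$. Then $E'(0)=0$ and \eqref{main} holds. In particular, $E''(0)\ge0$. Moreover, $E''(0)=0$ if and only if $f=\tau'(0)$ has a smooth extension $\tilde f$ to $M$ with
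\begin{equation}\label{static}
\bar\nabla^2(\Omega\tilde f)+\kappa\,\Omega\tilde f\,g=0 .
\end{equation}
\end{theorem}
\begin{proof}
By Theorem \ref{critical}, $E'(0)=0$ and $8\pi E''(0)$ is the $r$-derivative of \eqref{Gs} at $(0,0)$. At $r=0$ we have $Z=0$ and $B=0$, while $A'=\Omega'$ and $Z'=-\Omega^2\nabla f$. Thus
\[
8\pi E''(0)=\int_\Sigma\Omega'H'\,d\Sigma-\int_\Sigma\alpha'(\Omega^2\nabla f)\,d\Sigma ,
\]
and Lemmas \ref{bending} and \ref{squares} give \eqref{main}. Since $\Omega$ and $H$ are positive, $E''(0)\ge0$, with equality exactly when $S\equiv0$. If $S\equiv0$, then $\tilde f=\bar f$ satisfies \eqref{static}. Conversely, suppose that an extension $\tilde f$ satisfies \eqref{static}. Taking the trace shows that $\tilde f$ solves \eqref{dirichlet}. Hence $\tilde f=\bar f$ and $S\equiv0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Alexandrov} V. Alexandrov, \textit{New manifestations of the Darboux's rotation and translation fields of a surface}, arXiv:0910.5164.

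\bibitem{AR} F. J. Almgren Jr. and I. Rivin, \textit{The mean curvature integral is invariant under bending}, Geom. Topol. Monogr. 1 (1998), 1--21.

\bibitem{Blaschke} W. Blaschke, \textit{\"Uber affine Geometrie XXIX: Die Starrheit der Eifl\"achen}, Math. Z. 9 (1921), 142--146.

\bibitem{CWWY} P.-N. Chen, M.-T. Wang, Y.-K. Wang, and S.-T. Yau, \textit{Quasi-local energy with respect to a static spacetime}, Adv. Theor. Math. Phys. 22 (2018), no. 1, 1--23, arXiv:1604.02983.

\bibitem{CWY} P.-N. Chen, M.-T. Wang, and S.-T. Yau, \textit{Quasi-local energy with respect to de Sitter/anti-de Sitter reference}, Comm. Anal. Geom. 28 (2020), no. 7, 1489--1531. Statement numbers refer to the March 2016 version, arXiv:1603.02975.

\bibitem{Izmestiev} I. Izmestiev, \textit{Infinitesimal rigidity of convex surfaces through the second derivative of the Hilbert-Einstein functional II: Smooth case}, arXiv:1105.5067.

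\bibitem{KM} K.-K. Kwong and P. Miao, \textit{A functional inequality on the boundary of static manifolds}, arXiv:1602.00194.

\bibitem{LiWang} C. Li and Z. Wang, \textit{The Weyl problem in warped product space}, arXiv:1603.01350.

\bibitem{LX} J. Li and C. Xia, \textit{An integral formula and its applications on sub-static manifolds}, arXiv:1603.02201.

\bibitem{LinWang} C.-Y. Lin and Y.-K. Wang, \textit{On isometric embeddings into anti-de Sitter space-times}, arXiv:1401.6026.

\bibitem{MTX} P. Miao, L.-F. Tam, and N. Xie, \textit{Critical points of Wang-Yau quasi-local energy}, Ann. Henri Poincar\'e 12 (2011), 987--1017.

\bibitem{Pogorelov} A. V. Pogorelov, \textit{Extrinsic geometry of convex surfaces}, Transl. Math. Monogr. 35, Amer. Math. Soc., Providence, 1973.

\bibitem{QX} G. Qiu and C. Xia, \textit{A generalization of Reilly's formula and its applications to a new Heintze-Karcher type inequality}, Int. Math. Res. Not. IMRN (2015), no. 17, 7608--7619.

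\bibitem{Reilly} R. C. Reilly, \textit{Applications of the Hessian operator in a Riemannian manifold}, Indiana Univ. Math. J. 26 (1977), 459--472.

\bibitem{WY} M.-T. Wang and S.-T. Yau, \textit{Isometric embeddings into the Minkowski space and new quasi-local mass}, Comm. Math. Phys. 288 (2009), 919--942.
\end{thebibliography}

\end{document}
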